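\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Proof of Global Existence for Low Regularity Radial
Solutions of Quasi-linear Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou and Lei showed that $u_{tt}=a^2(u)\Delta u$ in three space
dimensions has a unique global radial solution for small, radial,
compactly supported data in $H^2\times H^1$. We give a short new proof.
It rests on a uniform bound for the total variation of the first
derivatives of $ru$, and uses no decay estimates, commuting vector
fields or maximal functions. The same proof allows radial data of any
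size in $H^2\times H^1$ and with any support, provided that this
variation is initially small.
\end{abstract}

\section{Introduction}

Let $a$ be a smooth real function with $a(0)>0$. We consider the equation
\begin{equation}\label{a1}
u_{tt}-a^2(u)\Delta u=0,\quad t\geq0,\ x\in\R^3,
\end{equation}
with the initial condition
\begin{equation}\label{a2}
u(0,x)=f(x),\quad u_t(0,x)=g(x).
\end{equation}

For small, smooth and localized data, global existence is due to
Lindblad \cite{L1} in the radial case and to Alinhac \cite{A} in
general; see also \cite{L3}. For rough data, Smith and Tataru \cite{ST}
obtained local well-posedness in $H^s\times H^{s-1}$ when $s>2$.
Without symmetry the value $s=2$ has to be excluded \cite{L2}.

Zhou and Lei \cite{ZL} proved that radial symmetry permits $s=2$, and
that the solution is then global if the data are small and compactly
supported. Later work on rough radial solutions allows additional
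quadratic terms in the equation and reaches almost global existence.
Hidano, Wang and Yokoyama \cite{HWY} treated $s=2$ without a support
condition, and Wang \cite{W} treated $s>3/2$, with unconditional
uniqueness. We know of no other proof of the global theorem of
\cite{ZL}, and our purpose is to give a simple one.

We write
\[
E(t)=\|\nabla u(t,\cdot)\|_{H^1(\R^3)}^2+\|u_t(t,\cdot)\|_{H^1(\R^3)}^2
\]
and use the notion of solution from \cite{ZL}.

\begin{defn}\label{def}
A function $u$ is a \emph{global strong solution} of
\eqref{a1}-\eqref{a2} if there are solutions
$u_n\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$ of \eqref{a1} whose
data converge to $(f,g)$ in $H^2\times H^1$, and such that
$(u_n,\partial_tu_n)\to(u,u_t)$ weakly$\star$ in
$L^\infty([0,T];H^2\times H^1)$ for every $T$.
\end{defn}

\begin{rem}\label{rem1}
A strong solution belongs to the class
\begin{equation}\label{a3}
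L^\infty_{\rm loc}\big([0,\infty);H^2(\R^3)\big)\cap
W^{1,\infty}_{\rm loc}\big([0,\infty);H^1(\R^3)\big),
\end{equation}
solves \eqref{a1} as a distribution, and satisfies \eqref{a2}. Indeed,
$(u_n,\partial_tu_n,\partial_t^2u_n)$ is bounded in
$L^\infty([0,T];H^2\times H^1\times L^2)$. By the Rellich and
Arzel\`a-Ascoli theorems, $u_n\to u$ locally uniformly and
$\partial_tu_n\to u_t$ in $C([0,T];L^2_{\rm loc})$, which is enough to
pass to the limit.
\end{rem}

\begin{thm}[Zhou and Lei]\label{main}
Suppose that

$(H_1)$\quad $f$ and $g$ are radial and vanish for $|x|>1$;

$(H_2)$\quad $(f,g)\in H^2(\R^3)\times H^1(\R^3)$ and
$\|\nabla f\|_{H^1(\R^3)}+\|g\|_{H^1(\R^3)}\leq\epsilon$.

\noindent If $\epsilon$ is small enough, depending only on $a$, then
\eqref{a1}-\eqref{a2} has a radial global strong solution $u$. It is
the only radial solution in the class \eqref{a3}, and
\begin{equation}\label{a4}
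E(t)\leq A\,E(0)\,(1+t)^\theta\quad\text{for all }t\geq0,
\end{equation}
where $\theta=C_0\epsilon$ and the constants $A$, $C_0$ depend only on $a$.
\end{thm}

\begin{rem}
Uniqueness refers to radial solutions, as it does in the proof in
\cite[Section 7]{ZL}, which compares solutions with mollified radial
data. Non-radial solutions in the class \eqref{a3} are treated neither
there nor here. Our statement covers every radial solution in that
class, whether or not it is a limit of smoother ones.
\end{rem}

The proof in \cite{ZL} is a bootstrap of several decay estimates. The
hardest of them, a weighted form of the radial end-point Strichartz
estimate of \cite{KM}, needs Klainerman's vector fields and maximal
function bounds for a long representation formula. We estimate instead
the scale-invariant $L^1(dr)$ norm of the second derivatives of $v=ru$.
These derivatives obey a conservation law whose source is controlled by
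the variation of $u$ along characteristics. That variation is in turn
controlled by the flux of the same conservation law. The two estimates
close for all time, and a weighted energy inequality on the line does
the rest.

Several ingredients have earlier sources. The study of $ru$ along
characteristics for \eqref{a1} goes back to \cite{L1,ZL}. Conservation
laws for the derivatives of a solution, and $L^1$ bounds for the
interaction of different families of waves, are classical in one space
dimension \cite{G,J,H,Z}. Christodoulou \cite{C} used the variation of
the derivatives of $r\phi$, which controls that of $\phi$ along light
rays, for a self-gravitating scalar field $\phi$. Yin and Zhou
\cite{YZ} used a scale-invariant norm of the same kind for radial
semilinear systems with the null condition. The logarithmic argument in
Section 4 is in the manner of Brezis and Gallouet \cite{BG}. Lemma
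\ref{energy} is a one-dimensional Morawetz estimate, and its use with
the weight $r^{-1/2}$ to compare two solutions follows the idea of
\cite{HWY}.

Section 2 reduces the equation to the line and states the \textit{a
priori} estimates. Section 3 proves the variation bound, and Section 4
derives the \textit{a priori} estimates from it. Section 5 proves
stability and completes the proof of Theorem \ref{main}.

\section{A priori estimates}

After rescaling time we may assume that $a(0)=1$. Fix $u_*>0$ such that
$|a(s)-1|\leq\frac14$ for $|s|\leq u_*$. The letter $C$ denotes
constants that depend only on $a$.

We regard radial functions as even functions of $r\in\R$. Norms and
integrals with no indicated domain are taken over $\R$ with the measure
$dr$. We put $\partial=(\partial_t,\partial_r)$ and
$|\partial u|=|u_t|+|u_r|$. For a radial function $\phi$ one has
$(r\phi)''=r\Delta\phi$ and
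\begin{equation}\label{b1}
2\pi\|(r\phi)'\|_{L^2}^2=\|\nabla\phi\|_{L^2(\R^3)}^2,\qquad
2\pi\|(r\phi)''\|_{L^2}^2=\|\nabla^2\phi\|_{L^2(\R^3)}^2 .
\end{equation}
Let $u$ be a radial solution in the class \eqref{a3}, and set
\[
v=ru,\qquad c=a(u),\qquad D_\pm=\partial_t\pm c\,\partial_r .
\]
Then $v$ is odd, $c$ is even, $E(t)$ is comparable to
$\|\partial v(t)\|_{H^1}^2$, and
\begin{equation}\label{b2}
v_{tt}=c^2v_{rr},\quad r\in\R .
\end{equation}
The identities
\[
u=\frac1r\int_0^rv_r\,ds,\qquad u_t=\frac1r\int_0^rv_{tr}\,ds,\qquad
u_r=\frac1{r^2}\int_0^rs\,v_{rr}\,ds
\]
give $|u|\leq\|v_r\|_{L^\infty}$ and, with the Cauchy-Schwarz inequality,
\begin{equation}\label{b3}
|\partial u(t,r)|\leq\frac1{|r|}\int_0^{|r|}\big(|v_{tr}|+|v_{rr}|\big)(t,s)\,ds
\leq C\sqrt{\frac{E(t)}{|r|}} .
\end{equation}

We take only the following classical fact from the theory of
quasi-linear wave equations.

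\begin{prop}\label{local}
Let $f,g\in C_0^\infty(\R^3)$ and $a(f)>0$. Then \eqref{a1}-\eqref{a2}
has a unique smooth solution with $a(u)>0$ on a maximal interval
$[0,T^*)$. It has compact support in $[0,T]\times\R^3$ for each
$T<T^*$, and it is radial if the data are. If $T^*<\infty$, then
$|u|+|u_t|+|\nabla u|+1/a(u)$ is unbounded on $[0,T^*)\times\R^3$.
\end{prop}

See \cite{HKM} and \cite[Chapter VI]{H}. The last assertion follows
from the usual $H^k$ energy inequalities, in which the growth factor is
the exponential of a multiple of
$\int\|(u_t,\nabla u)\|_{L^\infty}dt$ as long as $u$ and $1/a(u)$ are
bounded.

We measure the data by
\[
\nu(f,g)=\|(rf)''\|_{L^1}+\|(rg)'\|_{L^1},
\]
which is invariant under the scaling $u\mapsto u(\lambda t,\lambda x)$.
Since $|f|\leq\nu(f,g)$, Proposition \ref{local} applies to radial
$C_0^\infty$ data with $\nu(f,g)\leq u_*$. The next two sections prove
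the following theorem.

\begin{thm}\label{apriori}
There are positive constants $\epsilon_0$, $A$, $C_0$, depending only
on $a$, with the following property. If $f,g\in C_0^\infty(\R^3)$ are
radial and $\nu(f,g)\leq\epsilon\leq\epsilon_0$, then $T^*=\infty$ and
$|u|\leq u_*$. Moreover, for every $T\geq0$, with
$\Lambda=(1+E(0))(1+T)$,
\begin{gather}
E(T)\leq A\,E(0)\,\Lambda^{C_0\epsilon},\label{b4}\\
\int_0^T\!\!\int|r|^{-1/2}v_{rr}^2\,dr\,dt\leq A\,\Lambda^3.\label{b5}
\end{gather}
\end{thm}

Estimate \eqref{b4} will give existence and \eqref{a4}. Estimate
\eqref{b5} will give stability.

\section{Variation along Characteristics}

In this section $u$ is the smooth solution with data as in Theorem
\ref{apriori}. Write $\check\phi(t,r)=\phi(t,-r)$, and let
\[
R=D_+v_r=v_{tr}+cv_{rr}.
\]
By parity $\check R=v_{tr}-cv_{rr}$, so that
\begin{equation}\label{c1}
v_{tr}=\frac{R+\check R}2,\qquad v_{rr}=\frac{R-\check R}{2c}.
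\end{equation}
Differentiating \eqref{b2} gives $v_{ttr}=(c^2v_{rr})_r$, and therefore
\begin{equation}\label{c2}
R_t-(cR)_r=F,\qquad
F=c_tv_{rr}-c_rv_{tr}=\frac{R\,D_-c-\check R\,D_+c}{2c}.
\end{equation}
Note that $R$, which moves with velocity $-c$, is multiplied only by
the derivative of $c$ in its own direction of motion. The second term
$\check RD_+c$ is the reflection of $RD_-c$.

Fix $T<T^*$, and assume in the next two lemmas that $|u|\leq u_*$ for
$t\leq T$. In particular $\frac12\leq c\leq2$. Define the minus
characteristics by
\[
X_t(t,y)=-c\big(t,X(t,y)\big),\qquad X(0,y)=y.
\]
Each $X(t,\cdot)$ is an increasing diffeomorphism of $\R$. The plus
characteristics are the reflected curves $r=-X(t,y)$. Set
\[
\mu=\mu(T)=\|R(0)\|_{L^1}+\int_0^T\!\!\int|F|\,dr\,dt,\qquad
J=\sup_y\int_0^T|D_-u|\big(t,X(t,y)\big)\,dt .
\]
Both are finite. Since $u$ is even, $J$ is also the supremum of
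$\int_0^T|D_+u|\,dt$ over the plus characteristics.

\begin{lem}\label{lem31}
For $t\leq T$, and for every $C^1$ function $\gamma$ with $\gamma'\geq0$,
\begin{equation}\label{c3}
\|R(t)\|_{L^1}\leq\mu,\qquad\int_0^T\big|R\big(s,\gamma(s)\big)\big|\,ds\leq2\mu .
\end{equation}
Moreover,
\begin{equation}\label{c4}
\mu\leq\|R(0)\|_{L^1}+C\mu J .
\end{equation}
\end{lem}

\begin{proof}
Since $X_{ty}=-c_rX_y$, equation \eqref{c2} says that
$\partial_t[R(t,X)X_y]=F(t,X)X_y$. Hence
\[
|R(t,X)|\,X_y\leq m(y):=|R(0,y)|+\int_0^T|F(s,X(s,y))|\,X_y(s,y)\,ds,
\]
and $\int m\,dy=\mu$. Integration in $y$ gives the first bound in
\eqref{c3}.

Define $y(s)$ by $X(s,y(s))=\gamma(s)$. Then
$X_y\,y'=c+\gamma'\geq\frac12$, so
\[
\int_0^T|R(s,\gamma(s))|\,ds\leq2\int_0^Tm(y(s))\,y'(s)\,ds\leq2\mu .
\]
Finally, by \eqref{c2} and reflection,
\[
\int_0^T\!\!\int|F|\,dr\,dt\leq C\int_0^T\!\!\int|R||D_-u|\,dr\,dt
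\leq C\int m(y)\int_0^T|D_-u|(t,X)\,dt\,dy\leq C\mu J.\qedhere
\]
\end{proof}

Since $v$ has compact support, \eqref{c1} and \eqref{c3} imply
\begin{equation}\label{c5}
|u|+|v_t|+|v_r|\leq C\mu\quad\text{for }t\leq T.
\end{equation}

\begin{lem}\label{lem32}
We have $J\leq C\mu+C\mu J$.
\end{lem}

\begin{proof}
Let $Q=c^{-1}D_+u$. Then
\[
rQ+u=c^{-1}v_t+v_r ,
\]
so $|rQ|\leq C\mu$ by \eqref{c5}. By \eqref{b2} we have
$c^{-1}D_+v_t=R=D_+v_r$. Applying $D_+$ to the last display therefore
gives
\[
D_+(rQ)+D_+u=2R-c^{-2}v_t\,D_+c .
\]
Restrict this identity to a plus characteristic and multiply it by the
sign of $Q$, which is also the sign of $D_+u$. The function $r|Q|$ is
Lipschitz along the curve, and for almost every $t$ we get
\[
D_+\big(r|Q|\big)+|D_+u|\leq2|R|+C\mu\,|D_+u| .
\]
Integrate over $[0,T]$. The boundary terms are at most $C\mu$, and the
integral of $|R|$ is at most $2\mu$ by \eqref{c3}. Now take the
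supremum over all plus characteristics.
\end{proof}

\begin{prop}\label{bv}
If $\epsilon_0$ is small enough, then $|u|\leq u_*$ on
$[0,T^*)\times\R$, and $\mu(T)\leq C\epsilon$ for all $T<T^*$.
\end{prop}

\begin{proof}
Initially $|u|\leq\epsilon$ and $\mu(0)\leq2\epsilon$. Suppose that
$|u|\leq u_*$ for $t\leq T$ and that $\mu(T)\leq\mu_*$, where $\mu_*$
is a small constant depending only on $a$. Lemma \ref{lem32} gives
$J\leq C\mu$. Then \eqref{c4} gives $\mu\leq2\epsilon+C\mu^2$, whence
$\mu\leq4\epsilon$. By \eqref{c5}, $|u|\leq C\epsilon$. If $\epsilon_0$
is small, both assumptions have been strictly improved, so by
continuity they hold for all $T<T^*$.
\end{proof}

\section{Weighted Energy Method}

The following linear lemma will be used both for the energy bound and
for stability.

\begin{lem}\label{energy}
Let $c(t,r)$ satisfy $\frac12\leq c\leq2$ and
$c_r\in L^\infty([0,T];L^2)$, and put $D_-=\partial_t-c\,\partial_r$.
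Let $P\in L^\infty([0,T];H^1)\cap W^{1,\infty}([0,T];L^2)$. Suppose
that, for almost every $t$,
\begin{equation}\label{d1}
\int\big(2|PD_-P|+|c_r|P^2\big)\,dr\leq\int\big(h(t)+W(r)\big)P^2\,dr,
\end{equation}
where $h$ and $W$ are nonnegative and integrable, and
$\|W\|_{L^1}\leq\frac16$. Then, for $t\leq T$,
\[
\|P(t)\|_{L^2}^2+\int_0^t\!\!\int WP^2\,dr\,ds
\leq2\|P(0)\|_{L^2}^2\exp\Big\{2\int_0^th\,ds\Big\}.
\]
\end{lem}

\begin{proof}
The weight $\omega(r)=1+6\int_{-\infty}^rW$ satisfies
$1\leq\omega\leq2$ and $c\,\omega'\geq3W$. Integrating by parts,
\begin{align*}
\frac d{dt}\int\omega P^2\,dr
&=\int\omega\big(2PD_-P-c_rP^2\big)\,dr-\int c\,\omega'P^2\,dr\\
&\leq2h\int\omega P^2\,dr-\int WP^2\,dr .
\end{align*}
Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Fix $0<T<T^*$ and let $M=1+\sup_{[0,T]}E$.

\smallskip
\emph{Step 1. A logarithmic bound for $\partial u$.}
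\smallskip

Let $\delta>0$. If $|r|\geq\delta$ and $|s|\leq|r|$, then
$\delta+|s|\leq2|r|$. So \eqref{b3} and \eqref{c1} give
\begin{equation}\label{d2}
|\partial u(t,r)|\leq h_\delta(t):=C\int\frac{|R(t,s)|}{\delta+|s|}\,ds
\quad\text{for }|r|\geq\delta .
\end{equation}
To integrate $h_\delta$ in time, use the second bound in \eqref{c3} on
the vertical lines $\gamma\equiv s$ when $|s|\leq T$, and the first
bound when $|s|>T$. By Proposition \ref{bv},
\begin{equation}\label{d3}
\int_0^Th_\delta\,dt\leq C\epsilon\int_{-T}^T\frac{ds}{\delta+|s|}
+\int_0^T\frac{C\epsilon}T\,dt
\leq C\epsilon\Big(1+\ln\Big(1+\frac T\delta\Big)\Big).
\end{equation}

\smallskip
\emph{Step 2. Proof of \eqref{b4} and \eqref{b5} for $T<T^*$.}
\smallskip

Let $P$ be either $D_+v$ or $R$. By parity,
$\|D_+v\|_{L^2}^2+\|R\|_{L^2}^2$ is comparable to $E$. From \eqref{b2}
and \eqref{c2},
\[
D_-D_+v=(D_-c)\,v_r,\qquad D_-R=F+c_rR ,
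\]
and $v_r=(P+\check P)/2c$ when $P=D_+v$. Hence there is a constant $K$,
depending only on $a$, such that in both cases
\begin{equation}\label{d4}
|D_-P|\leq\tfrac15K|\partial u|\big(|P|+|\check P|\big),\qquad
|c_r|\leq\tfrac15K|\partial u| .
\end{equation}
The integrand on the left of \eqref{d1} is then at most
$\frac15K|\partial u|(4P^2+\check P^2)$. As $|\partial u|$ is even,
\eqref{d1} holds whenever
\begin{equation}\label{d5}
K|\partial u(t,r)|\leq h(t)+W(r)\quad\text{for }r\neq0.
\end{equation}
By \eqref{d2} and \eqref{b3}, this is true for
\[
h=Kh_\delta,\qquad W=C_1\sqrt{M/|r|}\;\mathbf 1_{\{|r|<\delta\}},
\]
where $C_1\geq1$ depends only on $a$. Choose
$\delta=(24C_1)^{-2}M^{-1}$, so that $\|W\|_{L^1}=\frac16$. Then
\eqref{d3} becomes
\begin{equation}\label{d6}
\exp\Big\{2\int_0^Th\,dt\Big\}\leq CY^\kappa,\qquad
Y=(1+T)M,\quad\kappa=C\epsilon,
\end{equation}
and we may assume that $\kappa\leq\frac12$. Lemma \ref{energy}, applied
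to both choices of $P$, yields
\begin{equation}\label{d7}
\sup_{[0,T]}E+\int_0^T\!\!\int WR^2\,dr\,dt\leq CE(0)\,Y^\kappa .
\end{equation}
In particular $M\leq C(1+E(0))Y^{1/2}$. Multiplying by $1+T$ gives
$Y\leq C\Lambda Y^{1/2}$, that is,
\begin{equation}\label{d8}
Y\leq C\Lambda^2 .
\end{equation}
Substituting this in \eqref{d7} proves \eqref{b4}. Next, $W$ is even
and $|r|^{-1/2}\leq W+CM^{1/2}$. So by \eqref{c1}, \eqref{d7} and
\eqref{d8}, the integral in \eqref{b5} is at most
\[
CE(0)Y^\kappa+CTM^{3/2}\leq C\Lambda^3 .
\]

\smallskip
\emph{Step 3. Proof that $T^*=\infty$.}
\smallskip

Let $N(t)$ be the supremum of $|R|$ on $[0,t]\times\R$. By \eqref{d4}
and \eqref{d5}, $|D_-R|\leq(h+W)N$. A minus characteristic has speed at
least $\frac12$, so the time integral of $W$ along it is at most
$\frac13$. Hence
\[
N(t)\leq N(0)+\int_0^thN\,ds+\tfrac13N(t),\quad t\leq T.
\]
Gronwall's inequality, with \eqref{d6} and \eqref{d8}, gives
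$N(T)\leq CN(0)\Lambda$. By \eqref{b3} and \eqref{c1},
$|\partial u|\leq CN$. If $T^*$ were finite, $\partial u$ would thus be
bounded on $[0,T^*)\times\R$. Since $|u|\leq u_*$, this would
contradict Proposition \ref{local}.
\end{proof}

\section{Stability of Strong Solutions}

In the comparison of two solutions, the space-time bound \eqref{b5} is
needed for only one of them.

\begin{thm}\label{stab}
Let $u$ and $\bar u$ be radial solutions of \eqref{a1} that belong to
$L^\infty([0,T];H^2(\R^3))\cap W^{1,\infty}([0,T];H^1(\R^3))$. Suppose
that $\frac12\leq a(u)\leq2$ and that $\bar v=r\bar u$ satisfies
\[
B=\int_0^T\!\!\int|r|^{-1/2}\bar v_{rr}^2\,dr\,dt<\infty .
\]
Then, for $t\leq T$,
\[
\|\nabla_{t,x}(u-\bar u)(t)\|_{L^2(\R^3)}
\leq L\,\|\nabla_{t,x}(u-\bar u)(0)\|_{L^2(\R^3)},
\]
where $L$ depends only on $a$, $T$, and upper bounds for $B$ and for
the norms of $u$ and $\bar u$.
\end{thm}

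\begin{proof}
The letter $L$ denotes various constants of the stated kind. Let $v$,
$c$ and $D_\pm$ be associated with $u$, and put $\bar c=a(\bar u)$,
$z=v-\bar v$ and $P=D_+z$. By parity and \eqref{b1}, $\|P\|_{L^2}$ is
comparable to $\|\nabla_{t,x}(u-\bar u)\|_{L^2(\R^3)}$.

Hardy's inequality in $\R^3$ shows that
$\partial c\in L^\infty([0,T];L^2(\R))$. The second derivatives of $z$
lie in the same space, by \eqref{b1} and \eqref{b2}, and $z_r$ is
bounded. So $c$ and $P$ have the regularity required in Lemma
\ref{energy}.

Subtracting the equations for $v$ and $\bar v$, we find
\[
D_-P=(D_-c)\,z_r+(c^2-\bar c^2)\,\bar v_{rr},\qquad
z_r=\frac{P+\check P}{2c}.
\]
By \eqref{b3}, $|\partial c|\leq L|r|^{-1/2}$. Since $z(t,0)=0$, we
also have
\[
|c^2-\bar c^2|\leq L\frac{|z|}{|r|}\leq L|r|^{-1/2}\|z_r\|_{L^2}
\leq L|r|^{-1/2}\|P\|_{L^2}.
\]
Using $2|P||\bar v_{rr}|\,\|P\|_{L^2}\leq P^2+\bar v_{rr}^2\|P\|_{L^2}^2$
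and reflection, we obtain
\[
\int\big(2|PD_-P|+|c_r|P^2\big)\,dr
\leq L\int|r|^{-1/2}P^2\,dr+L\|P\|_{L^2}^2\int|r|^{-1/2}\bar v_{rr}^2\,dr .
\]
This implies \eqref{d1} with $\delta=(24L)^{-2}$ and
\[
W=L|r|^{-1/2}\,\mathbf 1_{\{|r|<\delta\}},\qquad
h=L\delta^{-1/2}+L\int|r|^{-1/2}\bar v_{rr}^2\,dr .
\]
Here $\|W\|_{L^1}=\frac16$ and $\int_0^Th\,dt=L\delta^{-1/2}T+LB$, so
Lemma \ref{energy} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $(f_n,g_n)$ be the convolutions of $(f,g)$ with a
sequence of nonnegative radial mollifiers supported in the unit ball.
They are radial, belong to $C_0^\infty$, vanish for $|x|>2$, and satisfy
$(H_2)$. By \eqref{b1} and the Cauchy-Schwarz inequality,
\[
\nu(f_n,g_n)\leq\frac2{\sqrt{2\pi}}
\big(\|\nabla^2f\|_{L^2(\R^3)}+\|\nabla g\|_{L^2(\R^3)}\big)\leq\epsilon .
\]
Theorem \ref{apriori} provides global smooth solutions $u_n$ with these
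data. For every $T$, the sequence $(u_n,\partial_tu_n)$ is bounded in
$L^\infty([0,T];H^2\times H^1)$ by \eqref{b4}. It is a Cauchy sequence
in $C([0,T];H^1\times L^2)$ by \eqref{b5} and Theorem \ref{stab}. In
both statements the $L^2$ norm of the undifferentiated function is
recovered by integrating its time derivative.

The limit $u$ is therefore a radial global strong solution. It inherits
the bound $|u|\leq u_*$, and also \eqref{b4} and \eqref{b5} by weak
lower semicontinuity. Since $E(0)\leq\epsilon^2\leq1$, estimate
\eqref{b4} gives \eqref{a4} after enlarging $A$.

\emph{Uniqueness.} Call the solution just constructed $\bar u$, and let
$u$ be any radial solution in the class \eqref{a3} with the same data.
By Remark \ref{rem1}, this includes every radial strong solution. By
interpolation, $u$ is continuous in time with values in
$L^\infty(\R^3)$. Suppose that $u=\bar u$ on a maximal bounded interval
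$[0,T_1]$, where $T_1\geq0$. On this interval $|a(u)-1|\leq\frac14$, so
$\frac12\leq a(u)\leq2$ on $[0,T]$ for some $T>T_1$. Theorem \ref{stab}
then gives $u=\bar u$ on $[0,T]$, which is a contradiction.
\end{proof}

\begin{rem}
The hypotheses $(H_1)$-$(H_2)$ can be replaced by the assumption that
$(f,g)\in H^2(\R^3)\times H^1(\R^3)$ is radial and
$\nu(f,g)\leq\epsilon$. The conclusion is the same, with \eqref{b4} in
place of \eqref{a4}. Only the choice of $(f_n,g_n)$ changes. Let
$0\leq\chi\leq1$ be a smooth, even, compactly supported cutoff equal to
$1$ on $[-1,1]$. Multiplying $rf$ and $rg$ by $\chi(r/n)$ increases
$\nu$ by at most
\[
C\sup_{|r|\geq n}\big(|(rf)'|+|f|+|rg|\big),
\]
which tends to $0$. A further convolution on $\R$ with an even
nonnegative mollifier does not increase $\nu$. Dividing by $r$, we
obtain radial $C_0^\infty$ data that converge to $(f,g)$ in
$H^2\times H^1$ and satisfy $\nu(f_n,g_n)\leq2\epsilon$ for large $n$.
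\end{rem}

\end{document}
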